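\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}\def\N{\mathbb{N}}\def\R{\mathbb{R}}\def\Z{\mathbb{Z}}
\def\cC{\mathcal{C}}\def\cP{\mathcal{P}}\def\cH{\mathcal{H}}
\def\nn{\mathbf{N}}\def\ee{\mathbf{e}}\def\zz{\mathbf{z}}\def\ba{\mathbf{a}}
\def\ep{\epsilon}\def\om{\omega}\def\Ga{\Gamma}\def\ga{\gamma}
\def\ka{\kappa}\def\si{\sigma}\def\la{\lambda}
\DeclareMathOperator{\dist}{dist}

\title[Optimal B\'ezout bounds]{Optimal B\'ezout bounds for almost all graphs in Denjoy--Carleman classes}
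\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the graph of almost every function in a regular Denjoy--Carleman class meets each algebraic curve of degree $d$ in $O(d^2)$ points. No function has a bound of smaller order. The result covers the analytic class, all Denjoy classes, and all Gevrey classes. It rests on a deterministic B\'ezout bound which does not require quasianalyticity. We also estimate the logarithm of the norming constant of the graph. For the weight $j(\log ej)^s$, $0\le s\le 1$, its almost sure order is exactly $d^2/(\log d)^s$, where the earlier bound was $O(d^7)$.
\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a smooth real function on $[0,1]$ with graph $\Ga(f)$, and let $\cP_2^d$ consist of the polynomials in $\R[X,Y]$ of degree at most $d$. Write $\zz(p,f)\in\N\cup\{\infty\}$ for the number of zeros of $p(x,f(x))$ in $[0,1]$, with multiplicities, and put
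\[
\zz_d(f):=\sup_{p\in\cP_2^d\setminus\{0\}}\zz(p,f),\qquad
\ee_d(f):=\sup_{p\in\cP_2^d\setminus\{0\}}\log\frac{\|p\|_{[0,1]^2}}{\|p\|_{\Ga(f)}},
\]
where $\|\cdot\|_K$ is the supremum norm on $K$. Upper bounds for $\zz_d(f)$ are known as \emph{B\'ezout bounds}, and $\ee_d(f)$ is the logarithm of the \emph{norming constant} of the graph. Linear algebra gives $\zz_d(f)\ge d(d+3)/2$ for every $f$.

The order $d^2$ is attained by $e^x$ \cite{Tij}; for other entire functions see \cite{CP,Bru}. For a general analytic function, $\zz_d(f)$ may grow faster than any polynomial, but Comte and Yomdin \cite{CY} showed that random power series almost surely have a polynomial B\'ezout bound. Rainer \cite{Rai} took the question to quasianalytic Denjoy--Carleman classes $\cC_M$. He bounded $\zz_d(f)$ by a Bang degree depending on $2d\log d+\ee_d(f)$, and he introduced a random cosine series $f_\xi\in\cC_M$ with $\ee_d(f_\xi)=O(d^7)$ almost surely. For the Denjoy weight with parameter $s$, this yields $\zz_d(f_\xi)=O(d^7)$ if $s=0$ and the exponent $7e^{2e+1}$ if $s=1$. For $s>1$ the resulting bound is not polynomial.

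Our main result, Theorem \ref{t:main}, gives the optimal order. Suppose that the quotients $\mu_j=M_j/M_{j-1}\ge1$ are such that $\mu_j/j$ is increasing and $\mu_{2j}=O(\mu_j)$. We call such weights \emph{regular}. Then, for every fixed $g$ of class $\cC_M$ near $[0,1]$,
\[
\zz_d(g+f_\xi)\asymp d^2\qquad\text{almost surely.}
\]
In this sense almost every function of the class has a quadratic B\'ezout bound. All Denjoy weights, $0\le s<\infty$, are regular. So are the Gevrey weights $\mu_j=j^\si$, $\si>1$, which are not quasianalytic. To our knowledge, the result is new even for the analytic class. The condition $\mu_{2j}=O(\mu_j)$ cannot be dropped or replaced by quasianalyticity (Proposition \ref{p:nec}).

For the norming constant we prove in Theorem \ref{t:norm} that, almost surely,
\[
c\,d\max_{1\le j\le d}\frac{\om(j^2)}{j}\le\ee_d(f_\xi)\le C\,d\sum_{j=1}^d\frac{\om(j^2)}{j^2},\qquad d\ge2,
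\]
where $\om-1$ is the function associated with $M$. The two sides have the same order for all Denjoy weights and for all Gevrey weights with $\si\ne2$. In general they differ at most by a factor $O(\log d)$. We do not close this gap for $\si=2$.

There are also two deterministic results. Theorem \ref{t:Bang} replaces the term $2d\log d$ of \cite{Rai} by $O(d)$. Theorem \ref{t:Bezout} dispenses with the Bang degree and bounds $\zz_d(f)$ linearly in terms of numbers $\ba_d(f)$, which measure how well algebraic curves approximate the graph. Its proof compares Riesz masses on shrinking strips; holomorphic approximation on shrinking annuli was used for a related purpose in \cite{CLP}. A curve of degree $d$ with about $m$ sheets close to the graph is replaced by one of degree about $d/m$. This step is an application of Demailly's approximation of plurisubharmonic functions \cite{Dem}, in the spirit of Bombieri \cite{Bom}.

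Section \ref{s:weights} treats weights and the Bang degree, and Section \ref{s:Bezout} contains the deterministic bound in terms of $\ba_d(f)$. The main theorem is proved in Section \ref{s:random}. Sections \ref{s:norm} and \ref{s:rat} concern norming constants and rational points.

\section{Regular weights and the Bang degree}\label{s:weights}

The letters $c,C$ denote positive constants which may change from line to line. Unless stated otherwise, they do not depend on polynomials, their degrees, or the scale $k$ introduced below. ``Increasing'' and ``decreasing'' are meant in the weak sense. We abbreviate
\[
\ga(x):=(x,f(x)),\qquad h:=p\circ\ga,\qquad \|p\|:=\|p\|_{[0,1]^2}.
\]

\subsection{The bound by the Bang degree}

A \emph{weight} is an increasing sequence $\mu=(\mu_j)_{j\ge1}$ of positive numbers. It is \emph{quasianalytic} if $\sum1/\mu_j=\infty$. Given $M_0>0$, put $M_j:=M_0\mu_1\cdots\mu_j$ and $a_j:=(\mu_1\cdots\mu_j/j!)^{1/j}$. For an open interval $U$, a smooth real function $f$ belongs to $\cC_M(U)$ if each compact $K\subseteq U$ admits a constant $C$ with $\|f^{(j)}\|_K\le C^{j+1}M_j$ for all $j$. A function $f\in\cC^N([0,1])$ is \emph{$(\mu^{|N},M_0)$-smooth} if $|f^{(j)}|\le M_j$ for $j\le N$.

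For $a,b,B>0$ with $b<B$, the \emph{Bang degree} is
\[
\nn(\mu,B,a,b):=2\sup\Big\{n:\sum_{j_0<j\le n}\frac1{\mu_j}<ae\Big\},\qquad j_0=\lceil\log(B/b)\rceil.
\]
It is defined when $\sum_{j>j_0}1/\mu_j>ae$. Bang's theorem \cite{Bang}, in the form \cite[Proposition 3.2]{Rai}, says that an $(a\mu^{|\nn},B)$-smooth function of supremum norm at least $b$ has at most $\nn=\nn(\mu,B,a,b)$ zeros in $[0,1]$.

\begin{theorem}\label{t:Bang}
Assume $a_i\le Ha_j$ for $i\le j$. Let $\theta>0$, $R:=\max\{M_0/\theta,1/\mu_1\}$, and $K:=(3+4R)^2$. If $f:[0,1]\to[0,1]$ is $(\mu^{|N},M_0)$-smooth and $p\in\cP_2^d\setminus\{0\}$, then $h$ is $((1+\theta)H\mu^{|N},K^d\|p\|)$-smooth. Hence
\[
\zz(p,f)\le\nn\big(\mu,K^d\|p\|,(1+\theta)H,\|p\|_{\Ga(f)}\big)
\]
whenever the right-hand side is defined and at most $N$.
\end{theorem}

\begin{proof}
By the Bernstein--Walsh inequality in each variable, $|p|\le K^d\|p\|$ at all points of $\C^2$ whose coordinates are within $R$ of $[0,1]$. Fix $x$ and $1\le k\le N$. Let $P(\tau)$ be the Taylor polynomial of degree $k$ of $f(x+\tau)$, and put $\rho:=1/((1+\theta)Ha_k)\le1/\mu_1$. The $j$th coefficient of $P$ is at most $M_0(Ha_k)^j$ in modulus, so $|P(\tau)-f(x)|\le M_0/\theta$ for $|\tau|\le\rho$. Cauchy's estimate for $p(x+\tau,P(\tau))$ gives
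\[
|h^{(k)}(x)|\le k!\,\rho^{-k}K^d\|p\|=K^d\|p\|\,((1+\theta)H)^k\mu_1\cdots\mu_k.\qedhere
\]
\end{proof}

\begin{remark}
In \cite[Theorem 3.1]{Rai}, a multiple of $d^{2d}$ stands in place of $K^d$, and $2$ in place of $(1+\theta)H$. The latter should be $2H$, because $H^\ell$ in \cite[Lemma 3.4]{Rai} should be $H^k$. Indeed, take $\mu_j=\max\{H,j\}$, $M_0=1$, $f(x)=(1+\cos Hx)/2$, and let $p$ be the $d$th Chebyshev polynomial in $2Y-1$. Then $h$ has about $dH/\pi$ zeros, while the uncorrected bound is $O(H+d\log d)$. The applications in \cite{Rai} have $H=1$ and are not affected.
\end{remark}

\subsection{Regular weights}

\begin{definition}[Regular weights]
A weight is \emph{regular} if $\mu_1\ge1$, the sequence $\mu_j/j$ is increasing, and $\mu_{2j}\le A\mu_j$ for some $A$ and all $j$.
\end{definition}

Examples are $\mu_j=j^\si$, $\si\ge1$, and the Denjoy weights of \cite{Rai}. The latter are products of $j$ and iterated logarithms, the last one raised to a power in $(0,1]$. For $0\le s\le1$ they are $\mu_j=j(\log ej)^s$.

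From now on $M_0=1$ and, except in Proposition \ref{p:nec}, $\mu$ is regular. Then $\cC_M$ contains the analytic functions and is closed under composition; see \cite{RS}. If $f$ is of class $\cC_M$ near $[0,1]$, Theorem \ref{t:Bang} gives, after an affine change of $Y$,
\begin{equation}\label{e:comp}
\|h^{(j)}\|_{[0,1]}\le C^{d+j}M_j\|p\|,\qquad p\in\cP_2^d,\ j\ge0.
\end{equation}

For $k\ge0$ we introduce the scales
\[
T_k:=2^k,\qquad t_k:=\mu_{2^k},\qquad w_k:=T_k/t_k,\qquad r_k:=e^{-T_k}.
\]
Thus $r_{k+1}=r_k^2$ and $2t_k\le t_{k+1}\le At_k$. The $w_k\le1$ are decreasing, $w_{k+1}\asymp w_k$, and $T_k\le t_k\le CT_k^C$. Put
\[
\om_M(t):=\sup_{j\ge0}\log\frac{t^j}{M_j}=\sum_{j\ge1}\log^+\frac t{\mu_j},\qquad \om:=1+\om_M.
\]
For $j\le T_k$ we have $T_k/j\le t_k/\mu_j\le(2T_k/j)^{\log_2A}$. Summing the logarithms gives $\om(t_k)\asymp T_k$. With $\alpha=1/\log_2A$, it follows that
\begin{equation}\label{e:om}
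c\la^\alpha\om(t)\le\om(\la t)\le C\la\,\om(t),\qquad \om(t)\le C(T_k+tw_k),\qquad \la,t\ge1.
\end{equation}

\section{On intersections with and approximation by algebraic curves}\label{s:Bezout}

In this section we bound the number of intersections with algebraic curves by the quality of approximation by such curves. Let $f\in\cC_M(U)$, and fix $I=[x_-,x_+]\subseteq U$ with $x_-<0$ and $x_+>1$. Constants may depend on $\mu$, $f$, and $I$.

\begin{definition}[Approximation numbers]
For nonzero $q\in\C[X,Y]$ with zero set $V(q)\subseteq\C^2$, let $X_k(q):=\{x\in I:\dist(\ga(x),V(q))\le r_k\}$. With $|\cdot|$ denoting Lebesgue measure, put
\[
\ba_d(f):=\sup_{q\neq0,\ \deg q\le d}\ \sum_{k\ge0}t_k\,|X_k(q)|.
\]
\end{definition}

\begin{theorem}\label{t:Bezout}
Let $\mu$ be regular and $f\in\cC_M(U)$. Then
\[
\zz_d(f)\le C\sum_{m=1}^d\ba_{\lfloor d/m\rfloor+2}(f),\qquad d\ge1.
\]
In particular, if $\ba_d(f)=O(d^\beta)$ with $\beta\ge2$, then $\zz_d(f)=O(d^\beta)$.
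\end{theorem}

Let $B(z,r)$ be the closed Euclidean ball in $\C^2$. If $\deg q\le d$, $r\le R$, and (in the second inequality) $q(z)\neq0$, restriction to complex lines through $z$ shows
\begin{align}
\|q\|_{B(z,R)}&\le(R/r)^d\,\|q\|_{B(z,r)},\label{e:BW}\\
\|q\|_{B(z,r)}&\le\big(1+r/\dist(z,V(q))\big)^d\,|q(z)|.\label{e:dist}
\end{align}
Fix $p\in\cP_2^d\setminus\{0\}$. By \eqref{e:BW} and the Bernstein--Walsh inequality,
\begin{equation}\label{e:unit}
\big|\log\|p\|_{B(z,r)}-\log\|p\|\big|\le Cd
\end{equation}
for fixed $r>0$ and $z$ in a bounded set. For $x\in I$ define
\[
\Phi_k(x):=\log\|p\|_{B(\ga(x),r_k)},\qquad
\ka_k(x):=\frac{\Phi_{k-1}(x)-\Phi_{k+2}(x)}{T_k}\quad(k\ge2).
\]
By \eqref{e:BW}, $0\le\ka_k\le4d$. One may think of $\ka_k(x)$ as the number of sheets of $V(p)$ within distance $r_k$ of $\ga(x)$.

\subsection{Reducing the number of sheets}

We use two $L^2$ theorems. Let $\varphi$ be plurisubharmonic on $\C^2$.
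\begin{itemize}
\item Ohsawa--Takegoshi \cite{OT} (see \cite[proof of Proposition 3.1]{Dem}): if $\varphi(z)>-\infty$, there is a holomorphic $F_0$ on the open unit ball about $z$ with $F_0(z)=1$ and $\int|F_0|^2e^{-\varphi}\le Ce^{-\varphi(z)}$, where $C$ is absolute.
\item H\"ormander \cite[Theorem 4.4.2]{Hor}: if $\eta$ is a $\bar\partial$-closed $(0,1)$-form with $\int|\eta|^2e^{-\varphi}<\infty$, then $\bar\partial v=\eta$ has a solution with $\int|v|^2e^{-\varphi}(1+|\zeta|^2)^{-2}\le\int|\eta|^2e^{-\varphi}$.
\end{itemize}

\begin{lemma}\label{l:sheets}
There is a constant $C_0\ge4$ such that
\begin{align}
\sum_{k\ge2}t_k\,|\{\ka_k\ge C_0m\}|&\le C\,\ba_{\lfloor d/m\rfloor+2}(f),\qquad 1\le m\le d,\label{e:weak}\\
d+\sum_{k\ge2}t_k\int_I\ka_k\,dx&\le C\sum_{m=1}^d\ba_{\lfloor d/m\rfloor+2}(f).\label{e:strong}
\end{align}
\end{lemma}

\begin{proof}
Put $D:=\lfloor d/m\rfloor+2\ge3$. Let $l$ be maximal with $r_l\ge1/D$. If $V(q)$ consists of $D$ equidistant vertical lines over $I$, then $|X_l(q)|\ge c$. Hence
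\begin{equation}\label{e:low}
1+\sum_{T_k<4\log D}t_k\le Ct_l\le C\ba_D(f).
\end{equation}
So in \eqref{e:weak} only the terms with $T_k\ge4\log D$ remain to be treated.

Let $\varphi:=\frac2m\log|p|$, and let $\cH$ be the Hilbert space of entire functions with
\[
\|F\|_\cH^2:=\int_{\C^2}|F|^2e^{-\varphi}(1+|\zeta|^2)^{-4}<\infty.
\]
Such an $F$ is square integrable against $(1+|\zeta|^2)^{-4-d/m}$, so it is a polynomial of degree at most $D$. Put $K(z):=\sup_{\|F\|_\cH\le1}|F(z)|$. For $z$ in a bounded set and $r\le1$ we claim that
\begin{equation}\label{e:Berg}
c\,|p(z)|^{1/m}\le K(z)\le Cr^{-2}\|p\|_{B(z,r)}^{1/m}.
\end{equation}
The upper bound is the mean value inequality. For the lower bound, assume $p(z)\ne0$ and take $F_0$ as above. Let $\chi$ be the translate of a fixed cutoff function, equal to $1$ on $B(z,\frac12)$ and supported in $B(z,\frac34)$. Solve $\bar\partial v=F_0\bar\partial\chi$ with the weight $\varphi+4\log|\zeta-z|$. Then $v$ is holomorphic near $z$, and $v(z)=0$ because $|\zeta-z|^{-4}$ is not integrable there. So $F=\chi F_0-v$ is entire, $F(z)=1$, and $\|F\|_\cH^2\le Ce^{-\varphi(z)}$. This proves \eqref{e:Berg}.

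Let $q$ be a linear combination of an orthonormal basis of $\cH$ with independent standard complex Gaussian coefficients. Then $q(z)$ is a complex Gaussian of variance $K(z)^2$. Suppose that $\ka_k(x)\ge C_0m$, and let $z^*$ maximize $|p|$ on $B(\ga(x),r_{k-1})$. With probability at least $e^{-1}-e^{-4}>\frac13$, both $|q(z^*)|\ge K(z^*)$ and $|q(\ga(x))|\le2K(\ga(x))$ hold. In that event, \eqref{e:Berg} gives
\[
\frac{|q(\ga(x))|}{|q(z^*)|}\le Cr_{k+2}^{-2}\,e^{-T_k\ka_k(x)/m}\le Ce^{(8-C_0)T_k}\le\frac1e,
\]
if $C_0$ is large. By \eqref{e:dist}, $\dist(\ga(x),V(q))\le Dr_{k-1}$, and this is at most $r_{k-2}$ when $T_k\ge4\log D$. By Tonelli's theorem,
\[
\frac13\sum_{T_k\ge4\log D}t_k\,|\{\ka_k\ge C_0m\}|\le\mathbb E\sum_{k\ge2}t_k\,|X_{k-2}(q)|\le A^2\ba_D(f).
\]
This proves \eqref{e:weak}.

If $x\notin X_{k-2}(p)$, then \eqref{e:dist} gives $\ka_k(x)\le d\,r_{k-1}/r_{k-2}=d\,r_{k-2}$. Therefore
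\[
\ka_k\le d\,r_{k-2}+C_0\mathbf 1_{X_{k-2}(p)}+C_0\sum_{m=1}^d\mathbf 1_{\{\ka_k\ge C_0m\}}.
\]
Since $\sum t_kr_{k-2}<\infty$, we obtain \eqref{e:strong} from \eqref{e:weak} and \eqref{e:low}.
\end{proof}

\subsection{A Jensen inequality on shrinking strips}

\begin{lemma}\label{l:Jensen}
If $h$ has no zero of infinite order in $[0,1]$, then
\[
\zz(p,f)\le Cd+C\sum_{k\ge2}t_k\int_I\ka_k\,dx.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: approximation.} Expand $f$ in the Chebyshev polynomials of a compact interval $I'\subseteq U$ which contains $I$ in its interior. Since $\cC_M$ is closed under composition, the $l$th coefficient is at most $C\inf_jC^jM_jl^{-j}\le Ce^{-c\om(l)}$ in modulus. The $l$th polynomial is bounded by $e^{Cl|y|}$ at $x+iy$, for $x\in I$ and $|y|\le1$. Let $f_k$ be the partial sum over $l\le Lt_k$, and let $S_k:=\{x+iy:x\in I,\ |y|\le\ep w_k\}$. By \eqref{e:om},
\[
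\|f_{k+1}-f_k\|_{S_k}\le CLt_{k+1}\exp\big((-cL^\alpha+CL\ep)T_k\big).
\]
Choose first $L$ large and then $0<\ep<\min\{1,\dist([0,1],\partial I)\}$ small. Then there is $k_0\ge2$ such that
\begin{equation}\label{e:app}
\|f_{k+1}-f_k\|_{S_k}\le r_{k+1},\qquad \|f-f_k\|_I\le2r_{k+1},\qquad k\ge k_0.
\end{equation}
The functions $u_k(z):=\log\|p\|_{B((z,f_k(z)),r_k)}$ are continuous and subharmonic on $\C$. By \eqref{e:app} and inclusion of balls,
\begin{equation}\label{e:nest}
u_{k+1}\le u_k\ \text{ on }S_k,\qquad \Phi_{k+2}\le u_{k+1}\le u_k\le\Phi_{k-1}\ \text{ on }I.
\end{equation}

\emph{Step 2: Riesz masses.} With $\la=\pi/|I|$, define
\[
\chi_k(x+iy):=\sin(\la(x-x_-))\,\frac{\sinh(\la(\ep w_k-|y|))}{\sinh(\la\ep w_k)}\quad\text{on }S_k,
\]
and $\chi_k:=0$ elsewhere. Then $\chi_k$ is continuous, $0\le\chi_{k+1}\le\chi_k$, and $\chi_k$ is harmonic off $I\cup\partial S_k$. Its Laplacian is a positive measure on $\partial S_k$ minus a positive measure on $I$ of density at most $2\la\coth(\la\ep w_k)\le C/w_k$. Put $Z_k:=\int\chi_k\,\Delta u_k$. Using $\Delta u_k\ge0$, Green's formula, and \eqref{e:nest}, we get
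\[
Z_{k+1}-Z_k\le\int(u_{k+1}-u_k)\,\Delta\chi_{k+1}\le\frac C{w_k}\int_I(u_k-u_{k+1})\,dx\le Ct_k\int_I\ka_k\,dx.
\]
Moreover $Z_{k_0}=\int(u_{k_0}-\log\|p\|)\,\Delta\chi_{k_0}\le Cd$, by \eqref{e:unit}. It remains to show that $\zz(p,f)\le C\liminf Z_k$.

\emph{Step 3: passage to the limit.} There are finitely many zeros in $[0,1]$. Let $x_0$ be one of them, of order $m$. By \eqref{e:app} and Cauchy's estimates, for each fixed $j$ the functions $f_k^{(j)}$ are bounded on $|z-x_0|\le\ep w_k/2$ uniformly in $k$, and $f_k^{(j)}(x_0)=f^{(j)}(x_0)+O(r_k)$. On this disk we thus have
\[
p\big((z,f_k(z))+v\big)=b(z-x_0)^m+O(|z-x_0|^{m+1}+r_k),\qquad |v|\le r_k,
\]
where $b\ne0$ and the implied constant may depend on $p$. Let $\rho_k:=r_k^{1/(m+1)}=o(w_k)$. Then $u_k(z)=\log|b(z-x_0)^m|+o(1)$ for $\rho_k\le|z-x_0|\le2\rho_k$. By Jensen's formula, $\Delta u_k$ has mass at least $2\pi m-o(1)$ in the disk $|z-x_0|\le2\rho_k$. For large $k$, the disks belonging to different zeros are disjoint, and $\chi_k\ge c$ on them with $c$ depending only on $I$. The lemma follows.
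\end{proof}

\begin{proof}[Proof of Theorem \ref{t:Bezout}]
We may assume $\ba_d(f)<\infty$. By Lemmas \ref{l:sheets} and \ref{l:Jensen}, it suffices to rule out a zero $x_0\in[0,1]$ of infinite order. Here constants may depend on $p$. Taylor's formula of order $j=T_k$, \eqref{e:comp}, and $M_j/j!\le w_k^{-j}$ give $|h(x)|\le Cr_k$ for $x\in[0,1]$ with $|x-x_0|\le cw_k$. By \eqref{e:dist} with $r=1$, these $x$ lie in $X_{k-l}(p)$, where $l$ is fixed with $2^l>d$ and $k$ is large. Then $\ba_d(f)\ge ct_{k-l}w_k\ge cT_k$ for all large $k$, a contradiction.
\end{proof}

\section{On the B\'ezout bound of almost every function}\label{s:random}

We use the random series of \cite[Section 5]{Rai},
\[
f_\xi(x):=\tfrac12+\sum_{l\ge1}\xi_lc_l\cos(2\pi lx),\qquad c_l:=\frac{1}{4l^2e^{\om_M(2\pi l)}},
\]
where the $\xi_l$ are independent and uniform in $[-1,1]$. It takes values in $[0,1]$, and it belongs to $\cC_M(\R)$ since $t^je^{-\om_M(t)}\le M_j$.

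\begin{theorem}\label{t:main}
Let $\mu$ be a regular weight, $U\supseteq[0,1]$ an open interval, $g\in\cC_M(U)$, and $f=g+f_\xi$. Almost surely there is $C(\xi)$ such that, for all $d\ge1$,
\[
\ba_d(f)\le C(\xi)\,d^2\qquad\text{and}\qquad \tfrac12d(d+3)\le\zz_d(f)\le C(\xi)\,d^2.
\]
\end{theorem}

By Theorem \ref{t:Bezout}, only the bound for $\ba_d(f)$ has to be proved. For this we need only that $g|_I$ extends to a bounded continuous function on $\R$. The interval $I$ is covered by finitely many images of $[0,\frac12]$ under the maps $x\mapsto\pm x+l$, $l\in\Z$, which preserve $f_\xi$. So we may replace $I$ by $[0,\frac12]$. Multiplying $q$ by the polynomial with conjugate coefficients, we may also restrict to real $q$. In the rest of the proof, constants do not depend on $\xi$.

For $q\in\cP_2^d\setminus\{0\}$, let $Y_k(q)$ be the set of $x\in[0,\frac12]$ such that $q(x,\cdot)$ is not the zero polynomial and has a complex root within $r_k$ of $f(x)$.

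\begin{proposition}\label{p:vert}
Almost surely, $\sum_kt_k|Y_k(q)|\le Cd^2$ for all sufficiently large $d$ and all $q\in\cP_2^d\setminus\{0\}$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{t:main}, assuming Proposition \ref{p:vert}]
Let $b:=\sup|g|+3$. Let $q_*$ be the product of the distinct irreducible factors of $q$, omitting $Y-b$, $Y-b-1$, and those which depend only on $X$. Let $\Sigma\subseteq\C$ consist of the roots of the latter factors and, if $q_*$ is not constant, the roots of $q_*(X,b)\,q_*(X,b+1)$ and of the resultant $\operatorname{Res}_Y(q_*,\partial_Yq_*)$. Then $\Sigma$ has $O(d^2)$ elements.

Suppose that $x\in X_{k+2}(q)$ and $\dist(x,\Sigma)\ge r_k$. There is a zero $(x',y')$ of $q$ within $r_k^4$ of $\ga(x)$, and it must be a zero of $q_*$. It lies on a branch $y(\cdot)$ of $q_*=0$ which is holomorphic in the disk $|z-x|<r_k$ and omits the values $b$ and $b+1$. By Schottky's theorem, $|y(z)|\le C$ for $|z-x'|\le r_k/4$. Hence $|y(x)-y'|\le Cr_k^3$, and $x\in Y_k(q)$ once $k$ exceeds a constant. Thus
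\[
|X_{k+2}(q)|\le|Y_k(q)|+Cd^2r_k
\]
for these $k$. As $\sum t_kr_k<\infty$, we get $\ba_d(f)\le Cd^2$ for large $d$. The remaining $d$ are covered by the monotonicity of $\ba_d(f)$.
\end{proof}

\subsection{Curves close to many points of the graph}

Put $N:=\dim\cP_2^d=\frac12(d+1)(d+2)$, $n:=8N$, and
\[
G_k(x):=\log(1+w_k^2/x^2).
\]
For a tuple $\mathbf x=(x_1,\ldots,x_n)$ of distinct points in $[0,\frac12]$, define
\begin{equation}\label{e:sigma}
\si_i:=\frac1n\max_{k\ge0}\exp\Big(-C_1T_k-C_1\sum_{j\ne i}G_k(x_i-x_j)\Big).
\end{equation}
The next lemma shows that $f(x_i)$ can be moved by $\si_i$ without changing the values at the other points.

\begin{lemma}\label{l:int}
If $C_1=C_1(\mu)$ is large, there are real functions $\phi_i(x)=\sum_{l\ge0}b_{il}\cos(2\pi lx)$ with $\phi_i(x_j)=\si_i\delta_{ij}$ and $|b_{il}|\le c_l/(nl^2)$ for $l\ge1$.
\end{lemma}

\begin{proof}
Let $k$ attain the maximum in \eqref{e:sigma}. By \eqref{e:om}, there is $\Lambda=\Lambda(\mu)$ with $\log(2l^2/c_l)\le\Lambda(T_k+lw_k)$ for $l\ge1$. Put $w:=\Lambda w_k$ and
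\[
\beta(z):=\frac{\sin^2\pi z}{\sin\pi(z+2iw)\,\sin\pi(z-2iw)}=\frac{\sin^2\pi z}{\sin^2\pi z+\sinh^22\pi w}.
\]
Then $|\beta|\le1$ in the strip $|\operatorname{Im}z|\le w$. The function $\psi(z):=\prod_{j\ne i}\beta(z-x_j)\beta(z+x_j)$ is even and $1$-periodic, and its $l$th cosine coefficient is at most $2e^{-2\pi wl}$ in modulus. It vanishes at $x_j$ for $j\ne i$. Since $\sin\pi(x_i+x_j)\ge|\sin\pi(x_i-x_j)|\ge2|x_i-x_j|$, we have $\psi(x_i)\ge\exp(-C\sum_{j\ne i}G_k(x_i-x_j))$. Take $\phi_i:=\si_i\psi/\psi(x_i)$.
\end{proof}

Let $R$ be a positive integer. We say that $q$ \emph{captures} the index $i$ if $q(x_i,\cdot)$ is not the zero polynomial and has a complex root within $\si_i/R$ of $f(x_i)$. Let $E(d,R)\subseteq[0,\frac12]^n$ be the set of tuples for which some $q\in\cP_2^d$ captures at least $n/2$ indices. This condition is semialgebraic in $(x_i,f(x_i),\si_i)_i$, hence measurable in $(\mathbf x,\xi)$.

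\begin{lemma}\label{l:bad}
Almost surely, $|E(d,R)|\le R^{-n/8}$ for all large $d$ and all $R\ge d^{12}$.
\end{lemma}

\begin{proof}
We show that, for large $d$, $R\ge d^{12}$, and each fixed $\mathbf x$,
\begin{equation}\label{e:prob}
\mathbb P(\mathbf x\in E(d,R))\le R^{-n/4}.
\end{equation}
Then $|E(d,R)|>R^{-n/8}$ has probability at most $R^{-n/8}$, by Tonelli's theorem and Markov's inequality. This is summable over $d$ and $R$, so the Borel--Cantelli lemma applies.

Let $\xi_l'$ be independent and uniform in $[-1-l^{-2},1+l^{-2}]$. For $\eta\in[-1,1]^n$ put $v_l:=\sum_i\eta_ib_{il}/c_l$, so that $|v_l|\le l^{-2}$. The event that $|\xi_l'+v_l|\le1$ for all $l$ has probability $\prod(1+l^{-2})^{-1}>\frac14$. Conditioned on it, $\xi'+v$ has the law of $\xi$. Now $f_{\xi'+v}$ differs from $f_{\xi'}+\sum\eta_i\phi_i$ by a constant, and $E(d,R)$ does not change when a constant is added to $f$. Averaging over $\eta$ and conditioning on $\xi'$, we may therefore assume, at the cost of a factor $4$, that the values $f(x_i)$ are independent and uniform in fixed intervals of length $2\si_i$.

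Divide the $i$th interval into $R$ equal cells. For a cell with midpoint $y$, write
\[
q(x_i,y+4\si_iu/R)=\sum_{l=0}^dq_lu^l.
\]
Mark the cell if this polynomial is nonzero and $|q_l|\ge|q_0|$ for some $l\ge1$. If $q$ captures $i$, then the cell containing $f(x_i)$ is marked, since there is a root with $|u|\le\frac12$. Conversely, for a marked cell there is a root with $|u|\le d$; otherwise $q_0\ne0$ and $|q_l/q_0|<\binom dld^{-l}\le1$ for all $l\ge1$. Hence, for each $i$, at most $d(4d+1)\le5d^2$ cells are marked.

The marking of all cells is determined by the signs, in $\{-,0,+\}$, of the $2dnR$ linear forms $q_0\pm q_l$ on $\cP_2^d$. An arrangement of $m$ hyperplanes in $\R^N$ has at most $\sum_{j\le N}2^j\binom mj\le(2m+1)^N$ faces. So there are at most $(5dnR)^N$ markings. Summing over the markings and the sets of captured indices gives
\[
\mathbb P(\mathbf x\in E(d,R))\le4\,(5dnR)^{n/8}\,2^n\Big(\frac{5d^2}R\Big)^{n/2}\le4\Big(\frac{Cd^{11}}R\Big)^{n/8}R^{-n/4}.
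\]
This implies \eqref{e:prob}.
\end{proof}

\subsection{A weak type inequality}

The following lemma allows us to treat all scales at once, without losing a logarithm.

\begin{lemma}\label{l:weak}
For every finite positive measure $\nu$ on $\R$ and every $L>0$,
\[
\sum_{k\ge0}t_k\,|\{G_k*\nu>LT_k\}|\le C\nu(\R)/L.
\]
\end{lemma}

\begin{proof}
For $j\in\Z$, let $\mathcal D_{jk}$ be the grid of dyadic intervals whose length lies in $[2^jw_k,2^{j+1}w_k)$. We have
\[
G_k(x)\le C\sum_{j\in\Z}\min\{1,4^{-j}\}\,\mathbf 1_{\{|x|\le2^jw_k\}},\qquad
\sum_{j\in\Z}\min\{1,4^{-j}\}\,2^{j+|j|/2}<\infty.
\]
Put $\Lambda_j:=cL\,2^{j+|j|/2}$ with a small absolute $c$, and call $J\in\mathcal D_{jk}$ \emph{heavy} if $\nu(J)>\Lambda_jT_k$. If $G_k*\nu(x)>LT_k$, then for some $j$ the interval of $\mathcal D_{jk}$ containing $x$, or one of its two neighbors, is heavy. Let $n_{jk}$ be the number of heavy intervals in $\mathcal D_{jk}$. Since $t_kw_k=T_k$, the sum to be estimated is at most $6\sum_j2^j\sum_kT_kn_{jk}$.

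Fix $j$, and let $J_k(x)\in\mathcal D_{jk}$ contain $x$. Then
\[
\sum_kT_kn_{jk}=\int\sum_{k:\,J_k(x)\text{ heavy}}\frac{T_k}{\nu(J_k(x))}\,d\nu(x).
\]
The intervals $J_k(x)$ decrease with $k$. If $k^*$ is the largest index in the inner sum, that sum is at most $2T_{k^*}/\nu(J_{k^*}(x))\le2/\Lambda_j$. It remains to note that $\sum_j2^j/\Lambda_j\le C/L$.
\end{proof}

\subsection{Proof of Proposition \ref{p:vert}}

Fix $\xi$ as in Lemma \ref{l:bad}, a large $d$, and $q\in\cP_2^d\setminus\{0\}$. Write $Y_k=Y_k(q)$. We use the following observation.
\begin{itemize}
\item[$(*)$] If $R\ge d^{12}$ and $x_1,\ldots,x_n$ are independent random points of $[0,\frac12]$ with a common density bounded by $R^{1/10}$, then $q$ captures the index $1$ with probability less than $\frac34$.
\end{itemize}
Otherwise, by symmetry and Markov's inequality, $\mathbf x\in E(d,R)$ with probability at least $\frac12$. But this probability is at most $R^{n/10-n/8}<\frac12$.

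Note that $q$ captures the index $1$ whenever $x_1\in Y_k$ and $\log(R/\si_1)\le T_k$. We split the sum over $k$ into three ranges.

(1) The terms with $T_k<(\log d)^2$ contribute at most $C(\log d)^C$.

(2) Let $T_k\ge d^3$, and suppose that $|Y_k|\ge t_k^{-2}$. Choose the $x_i$ uniformly in $Y_k$, and take $R=\lceil t_k^{20}\rceil$. The density is at most $t_k^2$, so $\mathbb E\,G_0(x_1-x_2)\le C\log t_k$. Use the scale $0$ in \eqref{e:sigma} and Markov's inequality. With probability at least $\frac34$,
\[
\log(R/\si_1)\le Cn\log t_k\le Cd^2\log T_k\le T_k.
\]
This contradicts $(*)$. So these terms contribute at most $\sum1/t_k\le2$.

(3) Let $\mathcal K:=\{k:(\log d)^2\le T_k<d^3\}$. For $x\in\bigcup_{k\in\mathcal K}Y_k$, let $k(x)$ be the largest $k\in\mathcal K$ with $x\in Y_k$, and put $\tau(x):=t_{k(x)}$. Set $\tau:=0$ elsewhere. Then
\[
\sum_{k\in\mathcal K}t_k|Y_k|\le2S,\qquad S:=\int\tau\,dx.
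\]
Suppose that $S\ge Kn$, where $K$ is a large constant. Choose the $x_i$ with density $\tau/S$. Since $\tau\le d^C$, we may take $R$ in $(*)$ to be a fixed power of $d$.

Write $k=k(x_1)$. By Lemma \ref{l:weak} for $\nu=\tau\,dx$, there is a constant $L$ such that $G_k*\tau(x_1)\le LT_k$ with probability at least $\frac78$. Given such an $x_1$, the conditional mean of $\sum_{j\ne1}G_k(x_1-x_j)$ is at most $nLT_k/S\le LT_k/K$. Hence, with probability at least $\frac34$,
\[
\sum_{j\ne1}G_k(x_1-x_j)\le8LT_k/K.
\]
Fix $k_1$ with $C_12^{-k_1}\le\frac13$, and use the scale $k-k_1$ in \eqref{e:sigma}. Since $G_{k-k_1}\le CG_k$, we find
\[
\log(R/\si_1)\le\log(nR)+\tfrac13T_k+CLT_k/K.
\]
The last term is at most $T_k/3$ if $K$ is large. The first is $O(\log d)$, hence at most $T_k/3$ for large $d$. Again this contradicts $(*)$. Therefore $S<Kn\le Cd^2$.

This proves Proposition \ref{p:vert} and with it Theorem \ref{t:main}. \qed

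\subsection{Irregular weights}

Theorem \ref{t:main} fails without a restriction on the growth of $\mu$.

\begin{proposition}\label{p:nec}
For every $F:\N\to\N$ there is a quasianalytic weight, with $\mu_j/j$ increasing to infinity, such that almost surely $\zz_d(f_\xi)\ge F(d)$ for infinitely many $d$.
\end{proposition}

\begin{proof}
Start with $\mu_1=1$, $\mu_2=2$. Suppose that $\mu_1,\ldots,\mu_d$ have been chosen, with $d$ even; constants may now depend on these. Let $\tilde f_\xi$ be the series obtained by putting $\mu_j=\infty$ for $j>d$. Its coefficients satisfy $\tilde c_l\asymp l^{-d-2}$. If $P_\xi$ is its Taylor polynomial of degree $d$ at $0$, then
\[
W(x):=\tilde f_\xi(x)-P_\xi(x)=\sum_l\xi_l\tilde c_l\,\psi(2\pi lx),
\]
where $\psi$ is the Taylor remainder of the cosine. We have $|\psi(u)|\le C\min\{u^d,u^{d+2}\}$, and $|\psi(u)|\asymp u^{d+2}$ near $0$. So for small $x>0$ the symmetric variable $W(x)$ has variance $\asymp x^{2d+3}$, and its fourth moment is at most three times the squared variance. By the Paley--Zygmund inequality, each of the two events $\limsup_{x\downarrow0}\pm W(x)x^{-d-3/2}>0$ has positive probability. They are tail events, since every single term of $W$ is $O(x^{d+2})$. Thus $W$ almost surely changes sign infinitely often.

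As $\mu_{d+1}\to\infty$, we have $f_\xi\to\tilde f_\xi$ uniformly in $x$, in $\xi$, and in the later $\mu_j$. Choose $K\ge2\mu_d/d$ so large that $\mu_{d+1}=K(d+1)$ forces $f_\xi-P_\xi$ to have at least $F(d)$ zeros in $[0,1]$ with probability at least $1-2^{-d}$. Put $\mu_j:=Kj$ for $d<j\le d'$, where $d'$ is even and $\sum_{d<j\le d'}1/\mu_j\ge1$. Repeat with $d'$ in place of $d$, and apply the Borel--Cantelli lemma.
\end{proof}

\section{The size of the norming constant}\label{s:norm}

Lemma \ref{l:sheets} also controls how small a polynomial can be on the graph.

\begin{theorem}\label{t:norm}
Let $\mu$ be regular, and let $f\in\cC_M(U)$ map $[0,1]$ into $[0,1]$. Then
\[
\ee_d(f)\ge c\,d\max_{1\le j\le d}\frac{\om(j^2)}j,\qquad d\ge2.
\]
If $\ba_d(f)=O(d^2)$, as is almost surely the case for $f=f_\xi$, then
\[
\ee_d(f)\le C\,d\sum_{j=1}^d\frac{\om(j^2)}{j^2},\qquad d\ge1.
\]
\end{theorem}

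\begin{proof}
For the upper bound, let $p\in\cP_2^d\setminus\{0\}$. Since $\Phi_k\to\log|h|$, \eqref{e:unit} gives $\log\|p\|-\log|h|\le Cd+\sum_{k\ge2}T_k\ka_k$. Integrating over $[0,1]$, we obtain
\[
\log\frac{\|p\|}{\|p\|_{\Ga(f)}}\le Cd+\sum_{k\ge2}T_k\int_I\ka_k\,dx.
\]
If $t_k>d^2$, then $T_k\le Ct_k\,\om(d^2)/d^2$ by \eqref{e:om}. By \eqref{e:strong}, these terms contribute at most $C\om(d^2)$. If $t_k\le d^2$, then \eqref{e:weak} gives
\[
\int_I\ka_k\,dx\le C+C\sum_{m=1}^d\min\Big\{1,\frac{d^2}{m^2t_k}\Big\}\le\frac{Cd}{\sqrt{t_k}}.
\]
For $u\ge1$ we have $\om(u^2)/u\le C\sum_{u/2\le j\le u}\om(j^2)/j^2$. Apply this to $u=d$ and to the numbers $u=\sqrt{t_k}\le d$, for which the ranges of summation have bounded overlap. The upper bound follows.

For the lower bound, let $j\ge2$ and $N=\dim\cP_2^j$. Choose $p\in\cP_2^j\setminus\{0\}$ with $h(i/N)=0$ for $1\le i<N$. For $x\in[0,1]$ and $l<N$, the product of the distances from $x$ to the $l$ nearest of these zeros is at most $l!/N^l$. The interpolation remainder formula and \eqref{e:comp} give $|h(x)|\le C^jM_l(C/N)^l\|p\|$, with $C\ge2$. Since $\mu_i\ge i$, the minimum of the right-hand side over all $l\ge0$ is attained at some $l<N$. Thus
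\[
\ee_j(f)\ge\om_M(N/C)-Cj\ge c\,\om(j^2)-Cj.
\]
Taking powers of polynomials shows that $\ee_d(f)\ge\lfloor d/j\rfloor\,\ee_j(f)$. The polynomial $2-|z-z_0|^2$ on $\R^2$, with $z_0\in[0,1]^2\setminus\Ga(f)$, shows that $\ee_2(f)>0$. Hence $\ee_j(f)\ge cj$, and the displayed inequality improves to $\ee_j(f)\ge c\,\om(j^2)$. Taking powers once more finishes the proof.
\end{proof}

\begin{corollary}
Almost surely, the following hold as $d\to\infty$.
\begin{enumerate}
\item For every Denjoy weight, $\ee_d(f_\xi)\asymp d^4/\mu_{d^2}$. For $0\le s\le1$ this is of order $d^2/(\log d)^s$.
\item For $\mu_j=j^\si$, we have $\ee_d(f_\xi)\asymp d^{2/\si}$ if $1\le\si<2$, and $\ee_d(f_\xi)\asymp d$ if $\si>2$.
\end{enumerate}
\end{corollary}

\begin{proof}
From $\om(t_k)\asymp T_k$ we get $\om(t)\asymp t^2/\mu_{\lceil t\rceil}$ in the first case and $\om(t)\asymp t^{1/\si}$ in the second. Insert this in Theorem \ref{t:norm}.
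\end{proof}

\begin{remark}
If $\ee_d(f)=O(d)$, then the Siciak extremal function of $\Ga(f)$ is locally bounded, so $\Ga(f)$ is not pluripolar in $\C^2$. Gevrey curves of order $\si<2$ are pluripolar \cite{CLP,Ero}, and the corollary shows that this threshold cannot be raised. The first smooth non-pluripolar curve was constructed in \cite{DF}.
\end{remark}

\section{On the number of rational points}\label{s:rat}

The determinant method \cite{BP,Pila} turns Theorem \ref{t:Bezout} into a counting result for all regular weights. It is an analogue of \cite[Corollary 5.1]{Rai} with explicit exponents.

\begin{corollary}
Let $\mu$ be regular, $f\in\cC_M(U)$, and $\ba_d(f)=O(d^\beta)$ with $\beta\ge2$. Then $\Ga(f)$ has $O((\log H)^{\beta-2}\mu_{\lceil\log H\rceil^2})$ rational points of height at most $H$, as $H\to\infty$.
\end{corollary}

\begin{proof}
Let $d=\lceil\log H\rceil$ and $N=\dim\cP_2^d$. Let $h_1,\ldots,h_N$ be the monomials of degree at most $d$ composed with $\ga$. By \eqref{e:comp}, $|h_i^{(l)}|/l!\le C^d(C\mu_N/N)^l$ for $l<N$. If $x_1,\ldots,x_N\in[0,1]$ lie in an interval of length $\ep N/\mu_N$, taking divided differences gives
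\[
|\det(h_i(x_j))|\le N!\,C^{dN}(C\ep)^{N(N-1)/2}.
\]
If the $\ga(x_j)$ are rational of height at most $H$, the determinant is zero or has modulus at least $H^{-2dN}\ge e^{-4N^2}$. So it vanishes when $\ep$ is a small constant. The rational points in question over such an interval therefore lie on one curve of degree at most $d$. Altogether there are at most $C\,\zz_d(f)\,\mu_N/N$ of them, and Theorem \ref{t:Bezout} applies.
\end{proof}

The corollary is of interest for individual functions. The graph of $f_\xi$ almost surely contains no rational point at all, because $f_\xi(x)$ has a continuous distribution for each fixed $x$.

\begin{thebibliography}{99}

\bibitem{Bang} T.~Bang, \emph{The theory of metric spaces applied to infinitely differentiable functions}, Math. Scand. \textbf{1} (1953), 137--152.

\bibitem{Bom} E.~Bombieri, \emph{Algebraic values of meromorphic maps}, Invent. Math. \textbf{10} (1970), 267--287.

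\bibitem{BP} E.~Bombieri and J.~Pila, \emph{The number of integral points on arcs and ovals}, Duke Math. J. \textbf{59} (1989), 337--357.

\bibitem{Bru} A.~Brudnyi, \emph{On local behavior of holomorphic functions along complex submanifolds of $\C^N$}, Invent. Math. \textbf{173} (2008), 315--363.

\bibitem{CLP} D.~Coman, N.~Levenberg, and E.~A. Poletsky, \emph{Quasianalyticity and pluripolarity}, J. Amer. Math. Soc. \textbf{18} (2005), 239--252.

\bibitem{CP} D.~Coman and E.~A. Poletsky, \emph{Transcendence measures and algebraic growth of entire functions}, Invent. Math. \textbf{170} (2007), 103--145.

\bibitem{CY} G.~Comte and Y.~Yomdin, \emph{Zeroes and rational points of analytic functions}, Ann. Inst. Fourier \textbf{68} (2018), 2445--2476.

\bibitem{Dem} J.-P. Demailly, \emph{Regularization of closed positive currents and intersection theory}, J. Algebraic Geom. \textbf{1} (1992), 361--409.

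\bibitem{DF} K.~Diederich and J.~E. Forn{\ae}ss, \emph{A smooth curve in $\C^2$ which is not a pluripolar set}, Duke Math. J. \textbf{49} (1982), 931--936.

\bibitem{Ero} O.~Eroshkin, \emph{Pluripolarity of manifolds}, arXiv:0712.0028.

\bibitem{Hor} L.~H\"ormander, \emph{An introduction to complex analysis in several variables}, third ed., North-Holland, 1990.

\bibitem{OT} T.~Ohsawa and K.~Takegoshi, \emph{On the extension of $L^2$ holomorphic functions}, Math. Z. \textbf{195} (1987), 197--204.

\bibitem{Pila} J.~Pila, \emph{Mild parameterization and the rational points of a Pfaff curve}, Comment. Math. Univ. St. Pauli \textbf{55} (2006), 1--8.

\bibitem{Rai} A.~Rainer, \emph{B\'ezout bounds and rational points on quasianalytic graphs}, arXiv:2610.21725.

\bibitem{RS} A.~Rainer and G.~Schindl, \emph{Composition in ultradifferentiable classes}, Studia Math. \textbf{224} (2014), 97--131.

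\bibitem{Tij} R.~Tijdeman, \emph{On the number of zeros of general exponential polynomials}, Indag. Math. \textbf{33} (1971), 1--7.

\end{thebibliography}

\end{document}
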